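\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in, centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\code}{\mathsf{c}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}

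\begin{document}

\title[Szemer\'edi type theorems without degree bounds]{Polynomial Szemer\'edi type theorems in finite fields without bounds on the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count progressions $x,x+P_1(y),\dots,x+P_k(y)$ of any fixed length in dense subsets of a finite field, for sparse polynomials $P_i$ whose degrees may be as large as the field. In particular, a set $A\subset\F_p$ of density $\alpha$ contains $(\alpha^{k+1}+o(1))p^2$ progressions $x,x+y^{n_1},\dots,x+y^{n_k}$ whenever $\gcd(n_i,p-1)=p^{o(1)}$ and $\gcd(n_i-n_j,p-1)\le p^{1-\ve}$ for $i\ne j$. These conditions hold for almost all choices of exponents. The theorems of Dong, Li and Sawin and of Peluse require the degrees to be small compared with $p$. The proof replaces PET induction by a compression argument.
\end{abstract}

\maketitle

\section{Introduction}

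Let $\F$ be a field with $q$ elements and let $e$ be a nontrivial additive character of $\F$. Given integers $n_1,\dots,n_r$, write $\psi_a(y)=y^{n_a}$, and let $V$ be the space of formal linear combinations of $\psi_1,\dots,\psi_r$ with coefficients in $\F$. For $\Gamma=(P_1,\dots,P_k)\in V^k$ we study the multilinear average
\begin{equation}\label{defA}
\cA_\Gamma(f_1,\dots,f_k)(x):=\frac1{q-1}\sum_{y\in\F^*}f_1(x+P_1(y))\cdots f_k(x+P_k(y)).
\end{equation}
The number $r$ of monomials will be fixed, but the exponents are free to vary with $\F$. They enter our results only through the two quantities
\begin{equation}\label{defeta}
d:=\max_a\ \gcd(n_a,q-1),\qquad
\eta:=\max_{0\neq P\in V}\Big|\frac1{q-1}\sum_{y\in\F^*}e(P(y))\Big|.
\end{equation}

We write $\E_y$ for the average over $\F^*$, and $\E_x,\E_h,\E_z$ for averages over $\F$ or a power of $\F$. For $f:\F\to\C$ we put $\E[f]=\E_xf(x)$, $\|f\|_2^2=\E[|f|^2]$ and $\hat f(\xi)=\E_xf(x)e(-\xi x)$. A function is \emph{$1$-bounded} if $|f|\le1$ everywhere.

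\begin{definition}
A tuple $(P_1,\dots,P_k)\in V^k$ is \textbf{triangular} if each $P_i$ contains a monomial which occurs in none of $P_1,\dots,P_{i-1}$.
\end{definition}

Distinct monomials form a triangular tuple. So do nonconstant polynomials of increasing degrees. Our main theorem says that, for such tuples, cancellation in exponential sums is enough to determine the average \eqref{defA}.

\begin{theorem}\label{main thm}
For every $r\ge1$ and $\delta>0$ there is a constant $C=C(r,\delta)$ with the following property. Let $\F$ be any finite field and let $n_1,\dots,n_r$ be any integers such that
\begin{equation}\label{hyp}
\eta\le(2d)^{-C}.
\end{equation}
Then for every triangular $\Gamma\in V^k$ and all $1$-bounded $f_1,\dots,f_k:\F\to\C$,
\begin{equation}\label{conclusion}
\big\|\cA_\Gamma(f_1,\dots,f_k)-\E[f_1]\cdots\E[f_k]\big\|_2\le\delta .
\end{equation}
\end{theorem}

For $\Gamma=(\psi_1,\dots,\psi_r)$, the left side of \eqref{conclusion} equals $\eta$ for suitable additive characters $f_i$. Hence, when $d$ is bounded, the condition $\eta\to0$ is both necessary and sufficient for the averages along these monomials to converge uniformly to the product of the means.

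The study of \eqref{defA} began with Bourgain and Chang \cite{BC}, who obtained a power saving for $\Gamma=(y,y^2)$ and $\Gamma=(y,1/y)$. Peluse \cite{P1} and Dong, Li and Sawin \cite{DLS} treated all linearly independent pairs of polynomials vanishing at $0$, the latter with the saving $p^{-1/8}$. Hong and Lim \cite{HL} treated pairs of rational functions. For $(y,y^2)$ the saving was improved by Kavrut and Wu \cite{KW}, and then to $q^{-1/4}$ by Lewko \cite{L}. For $k\ge3$, Peluse \cite{P2} proved a power saving for any fixed linearly independent integer polynomials vanishing at $0$, in large characteristic.

All of these results concern functions of small degree. For $k=2$ the exponent in \cite{DLS} does not depend on the polynomials, but the constant does, and even Weil's bound is trivial once the degree passes $\sqrt q$. For $k\ge3$ the restriction is much more severe. The argument of \cite{P2} starts from the PET induction of Bergelson and Leibman \cite{BL}. There each use of the Cauchy--Schwarz inequality lowers the degree by at most one and halves the exponent, so nothing is left when the degree is large compared with $\log\log q$. In Theorem \ref{main thm} the degree plays no role, and neither does the characteristic.

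A Szemer\'edi type theorem follows at once.

\begin{corollary}\label{main coro}
Under the hypotheses of Theorem \ref{main thm}, let $A\subset\F$ and $|A|=\alpha q$. The proportion of pairs $(x,y)\in\F\times\F^*$ with
\[
x,\ x+P_1(y),\ \dots,\ x+P_k(y)\in A
\]
differs from $\alpha^{k+1}$ by at most $\delta$. If $\alpha^{k+1}>\delta+(k+1)^2\eta$, then $A$ contains such a progression with distinct terms.
\end{corollary}

For the first claim, take $f_i=1_A$ and pair the function in \eqref{conclusion} with $1_A$. For the second, orthogonality gives
\begin{equation}\label{fibre}
\PP_y(P(y)=\gamma)\le\eta+1/q\qquad(0\ne P\in V,\ \gamma\in\F).
\end{equation}
Also $\eta\ge1/q$, because $\sum_{\xi\ne0}\E_ye(\xi\psi_1(y))=-1$. Thus two given terms of the progression coincide with probability at most $2\eta$.

In prime fields, Bourgain's estimate for sparse exponential sums \cite{B} turns \eqref{hyp} into an arithmetic condition on the exponents.

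\begin{theorem}\label{special thm}
For every $r\ge1$ and $\ve,\delta\in(0,1)$ there are $c>0$ and $p_0$ with the following property. Let $p\ge p_0$ be prime, and suppose that
\begin{equation}\label{gcd}
\gcd(n_a,p-1)\le p^{c}\ \text{ for all }a,\qquad \gcd(n_a-n_b,p-1)\le p^{1-\ve}\ \text{ for all }a\ne b.
\end{equation}
Then \eqref{conclusion} holds in $\F_p$ for every triangular $\Gamma\in V^k$ and all $1$-bounded $f_1,\dots,f_k$.
\end{theorem}

By the divisor bound, \eqref{gcd} holds for all but a proportion $o(1)$ of the tuples of exponents modulo $p-1$. If $(p-1)/2$ is prime, it asks only that the exponents be distinct and nonzero modulo $(p-1)/2$. It also holds for any fixed distinct nonzero integers, positive or negative. To our knowledge, for $k\ge 3$ no theorem of this kind was available even for exponents of size $\log p$. Since the exponents are arbitrary, we can also count progressions that are not algebraic.

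\begin{corollary}\label{special coro}
Fix $k\ge1$ and $\ve\in(0,1)$. Let $g_1,\dots,g_k$ be primitive roots modulo $p$ such that $g_i/g_j$ has order at least $p^\ve$ for $i\ne j$. For any $A\subset\F_p$ with $|A|=\alpha p$, there are $(\alpha^{k+1}+o(1))p^2$ pairs $(x,n)$ with $1\le n<p$ and
\[
x,\ x+g_1^n,\ \dots,\ x+g_k^n\in A .
\]
Here $o(1)\to0$ as $p\to\infty$, uniformly in $A$ and in the $g_i$.
\end{corollary}

Let us describe the method. If \eqref{conclusion} fails, a variational argument gives a counterexample $f_0,\dots,f_k$ in which each function is determined by the others through an average over $y$. These functions behave like a locally decodable code. As in the argument of Katz and Trevisan \cite{KT}, one may therefore discard most of a description of them at random and still recover them approximately. We show that the resulting errors can be corrected cheaply, so that this compression can be repeated any number of times. We sample $y$ from a multiplicative box on which all monomials but one satisfy very many additive relations. After many rounds, $f_0$ is close to a function with almost no entropy along a set of shifts which comes from the remaining monomials. That set has a random dilation parameter, in which it is \emph{linear} whatever the exponents are. Gowers uniform functions look like independent random variables along it, so they do not correlate with $f_0$. Peluse's degree lowering \cite{P2} then gives a contradiction. The opposition between zero entropy and independence is familiar in ergodic theory; see \cite{DL} for its use with polynomial averages.

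\begin{remark}
We obtain no power saving, and we do not track $C(r,\delta)$. For fixed polynomials the estimates of \cite{DLS} and \cite{P2} are stronger than ours. What is gained here is the uniformity in the exponents.
\end{remark}

\begin{remark}
Conditions of both types in \eqref{gcd} are needed. The conclusion fails for $\Gamma=(y^{(p-1)/2})$ and for $\Gamma=(y,y^{(p+1)/2})$, since $\eta$ does not tend to $0$ in these cases. We do not know whether $p^c$ can be replaced by $p^{1-\ve}$, nor whether triangularity can be weakened to linear independence.
\end{remark}

Section \ref{section: main} reduces Theorem \ref{main thm} to Proposition \ref{prop: structure}. That proposition is the new ingredient, and it is proved in Section \ref{section: structure}. Theorem \ref{special thm} and Corollary \ref{special coro} are deduced in Section \ref{section: prime}.

\section{Proof of Theorem \ref{main thm}}\label{section: main}

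Fix $r$. Consider a sequence of fields and exponents, indexed by $N$, for which $\eta\le(2d)^{-N}$. It suffices to show that the left side of \eqref{conclusion} tends to $0$ along every such sequence, uniformly in $\Gamma$ and the $f_i$. All objects may depend on $N$ unless they are called \emph{fixed}. The notation $o(1)$ refers to $N\to\infty$, and the constants implied by $\lesssim$ and $O(\cdot)$ are fixed. We pass to subsequences freely. Since $\eta\ge1/q$, we have
\begin{equation}\label{regime}
q\to\infty,\qquad d\eta=o(1),\qquad d=q^{o(1)}.
\end{equation}

Put $\Delta_hf(x)=f(x+h)\overline{f(x)}$, and $\Delta_h=\Delta_{h_1}\cdots\Delta_{h_s}$ for $h\in\F^s$. The Gowers norms \cite{G} are given by $\|f\|_{U^s}^{2^s}=\E_x\E_{h\in\F^s}\Delta_hf(x)$. We call $f$ \emph{uniform} if $\|f\|_{U^s}=o(1)$ for every fixed $s$. We will use the following standard consequence of the Cauchy--Schwarz inequality. If $b_j:\F^s\to\C$ is $1$-bounded and does not depend on $h_j$, then
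\begin{equation}\label{box}
\Big|\E_hG(h)\prod_{j=1}^sb_j(h)\Big|^{2^s}\le\E_{h^0,h^1}\prod_{\omega\in\{0,1\}^s}\cC^{|\omega|}G(h^\omega).
\end{equation}
Here $\cC$ is complex conjugation and $h^\omega=(h_1^{\omega_1},\dots,h_s^{\omega_s})$.

Call $(P_0,\dots,P_k)\in V^{k+1}$ a \emph{pattern} if $(P_1-P_0,\dots,P_k-P_0)$ is triangular. This means that for each $i\ge1$ there is an index $a(i)$ such that
\begin{equation}\label{pattern}
\psi_{a(i)}\text{ has the same coefficient in }P_0,\dots,P_{i-1}\text{ and a different one in }P_i.
\end{equation}
A nonempty subtuple of a pattern is a pattern. The $P_i-P_0$, $i\ge1$, are linearly independent, so $k\le r$. We prove the following twisted statement by induction on $k$.

\begin{proposition}\label{prop: twisted}
Let $(P_0,\dots,P_k)$ be a pattern. Let $R\in V$ be either zero or outside the span of the $P_i-P_0$. Then, uniformly in these data and in $1$-bounded $f_0,\dots,f_k$,
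\begin{equation}\label{twisted}
\E_{x,y}\,e(R(y))\prod_{i=0}^kf_i(x+P_i(y))=1_{R=0}\prod_{i=0}^k\E[f_i]+o(1).
\end{equation}
\end{proposition}

Theorem \ref{main thm} is the case in which $P_0=R=0$ and $2\overline{f_0}=\cA_\Gamma(f_1,\dots,f_k)-\prod_{i\ge1}\E[f_i]$.

The case $k=0$ is clear from the definition of $\eta$. For $k=1$ the left side of \eqref{twisted} is
\[
\sum_\xi\hat f_0(-\xi)\hat f_1(\xi)\,\E_ye\big(R(y)+\xi(P_1-P_0)(y)\big).
\]
The phase is a nonzero element of $V$ unless $R=0$ and $\xi=0$, so the error is at most $\eta$ by Parseval's identity. From now on $k\ge2$ is fixed, and hence $r\ge2$. We write
\[
\sigma_{ij}:=P_j-P_i .
\]
The inductive step rests on two propositions.

\begin{proposition}\label{prop: lowering}
Assume Proposition \ref{prop: twisted} for $k-1$. Let $P_0,\dots,P_k,R$ be as in that proposition, and let $f_1,\dots,f_k$ be $1$-bounded with mean zero. Then the function
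\[
F(x)=\E_y\,e(R(y))\prod_{i=1}^kf_i(x+\sigma_{0i}(y))
\]
is uniform.
\end{proposition}

Given a weight $w:\F^*\to[-1,1]$ and a tuple $f=(f_0,\dots,f_k)$ of real functions, put
\[
\Lambda(f)=\E_{x,y}\,w(y)\prod_{i=0}^kf_i(x+P_i(y)),\qquad
D_i(f)(x)=\E_y\,w(y)\prod_{j\ne i}f_j(x+\sigma_{ij}(y)).
\]
Then $\Lambda(f)=\E[f_iD_i(f)]$ for each $i$, and $D_i(f)$ does not involve $f_i$.

\begin{proposition}\label{prop: structure}
Let $\beta\ge1$ be fixed, let $(P_0,\dots,P_k)$ be a pattern and let $w:\F^*\to[-1,1]$. Suppose that there are real numbers $c_i$ with
\begin{equation}\label{fixed}
f_i=\tanh\big(\beta D_i(f)+c_i\big)\qquad(0\le i\le k).
\end{equation}
Then $\E[f_0g]=o(1)$ for every uniform $g:\F\to[-1,1]$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop: twisted}]
Split each $f_i$ into its mean and a function of mean zero, and expand. The term with only constants gives the main term up to $O(\eta)$. The terms with between $1$ and $k$ factors of mean zero are $o(1)$ by induction. In the remaining term we separate real and imaginary parts and rescale. So if \eqref{twisted} fails, there are a fixed $\delta\in(0,1)$, functions $f_i:\F\to[-1,1]$ of mean zero, and a complex number $\zeta$ of modulus one, such that
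\[
\Lambda(f)\ge\delta\qquad\text{for the weight}\quad w(y)=\operatorname{Re}\big(\zeta e(R(y))\big).
\]

Let $\beta=2(k+1)/\delta$ and $\phi(t)=\int_0^t\artanh u\,du$. The function $\phi$ is continuous on $[-1,1]$ and takes values in $[0,\log2]$. Replace $f$ by a maximizer of
\[
\Lambda(f)-\beta^{-1}\sum_{i=0}^k\E[\phi(f_i)]
\]
among tuples of $[-1,1]$-valued functions of mean zero. The new $f$ satisfies $\Lambda(f)\ge\delta/2$. Choose $c_i$ so that $\tanh(\beta D_i(f)+c_i)$ has mean zero. For real $s$, the unique maximizer of $st-\phi(t)$ on $[-1,1]$ is $t=\tanh s$. Maximality in the variable $f_i$ therefore gives \eqref{fixed}.

Let $F$ be the function of Proposition \ref{prop: lowering} for the new $f_1,\dots,f_k$. Then $D_0(f)=\operatorname{Re}(\zeta F)$ is uniform. By Proposition \ref{prop: structure}, $\Lambda(f)=\E[f_0D_0(f)]=o(1)$, a contradiction.
\end{proof}

Proposition \ref{prop: lowering} is the degree lowering argument of Peluse \cite{P2}, in the form given to it by Peluse and Prendiville \cite{PP}. We include the proof to show that the degrees do not enter.

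\begin{proof}[Proof of Proposition \ref{prop: lowering}]
We may assume $P_0=0$. Let $R'\in\{0,R\}$ and $\xi\in\F$. The polynomial $R'-\xi P_1$ lies in the span of $P_2-P_1,\dots,P_k-P_1$ only if $R'=0$ and $\xi=0$. Write $e(\xi x)=e(\xi(x+P_1(y)))e(-\xi P_1(y))$ and apply the inductive hypothesis to the pattern $(P_1,\dots,P_k)$. This shows that, uniformly in $1$-bounded $g_i$,
\begin{equation}\label{shorter}
\E_{x,y}\,e(\xi x+R'(y))\prod_{i=1}^kg_i(x+P_i(y))=1_{R'=0,\,\xi=0}\prod_{i=1}^k\E[g_i]+o(1).
\end{equation}
In particular all Fourier coefficients of $F$ are $o(1)$, so $\|F\|_{U^2}=o(1)$.

Let $s\ge1$ be fixed, and suppose that $\|F\|_{U^{s+2}}\gtrsim1$. It suffices to deduce $\|F\|_{U^{s+1}}\gtrsim1$. We have
\[
\|F\|_{U^{s+2}}^{2^{s+2}}=\E_{h\in\F^s}\|\Delta_hF\|_{U^2}^4\le\E_h\max_\xi|\widehat{\Delta_hF}(\xi)|^2 .
\]
So there are a set $\Omega\subset\F^s$ of density $\gtrsim1$, a map $\varphi:\F^s\to\F$, and a function $u$ with $|u|=1_\Omega$, such that $u(h)\E_x\Delta_hF(x)e(\varphi(h)x)$ is real and $\gtrsim1$ for $h\in\Omega$. Average this over $h$. Every factor of $\Delta_hF(x)$ other than $F(x+h_1+\dots+h_s)$ omits some $h_j$. In that one factor, write $F=\E_yF_y$ as in the definition of $F$. Applying \eqref{box} for each $x$ and $y$, we get
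\[
1\lesssim\E_{h^0,h^1}1_\Omega(h^0)\Big|\E_{x,y}\,e\Big(x\sum_\omega(-1)^{|\omega|}\varphi(h^\omega)\Big)\prod_\omega\cC^{|\omega|}F_y\big(x+h_1^{\omega_1}+\dots+h_s^{\omega_s}\big)\Big|.
\]
The factors $e(R(y))$ cancel, so the inner average has the form \eqref{shorter} with $R'=0$. Hence, for a proportion $\gtrsim1$ of the pairs $(h^0,h^1)$, we have $h^0\in\Omega$ and $\sum_\omega(-1)^{|\omega|}\varphi(h^\omega)=0$.

Fix a suitable $h^1$. Then $\varphi$ agrees, on a subset of $\Omega$ of density $\gtrsim1$, with a sum $\tilde\varphi=\varphi_1+\dots+\varphi_s$ in which $\varphi_j$ does not depend on $h_j$. Therefore
\[
1\lesssim\E_h\big|\E_x\Delta_hF(x)e(\tilde\varphi(h)x)\big|^2=\E_{x,z}\E_h\,\Delta_h(\Delta_zF)(x)\prod_{j=1}^se(z\varphi_j(h)).
\]
By \eqref{box}, the $2^s$-th power of the right side is at most $\E_z\|\Delta_zF\|_{U^s}^{2^s}=\|F\|_{U^{s+1}}^{2^{s+1}}$.
\end{proof}

\section{Proof of Proposition \ref{prop: structure}}\label{section: structure}

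We alternate between two operations on approximations to $f$. Thinning (Lemma \ref{lemma: thin}) makes the description much shorter and the error somewhat larger. Correction (Lemma \ref{lemma: correct}) restores the error and makes the description somewhat longer. To correct errors we must first understand the linearization of \eqref{fixed}. In Lemmas \ref{lemma: spectrum}--\ref{lemma: thin}, implied constants depend only on $k$ and $\beta$.

For $i\ne j$ let $\cM_{ij}v(x)=\E_yv(x+\sigma_{ij}(y))$. By Parseval's identity,
\begin{equation}\label{mixing}
\|\cM_{ij}v-\E[v]\|_2\le\eta\|v\|_2 ,
\end{equation}
and this remains true for vector-valued $v$. Let $\cH$ be the space of tuples $v=(v_0,\dots,v_k)$ of real functions on $\F$, with $\langle v,v'\rangle=\sum_i\E[v_iv'_i]$. The derivative of $D=(D_0,\dots,D_k)$ at a $1$-bounded $f'\in\cH$ is the operator
\[
(K_{f'}v)_i(x)=\sum_{j\ne i}\E_y\,w(y)\,v_j(x+\sigma_{ij}(y))\prod_{l\ne i,j}f'_l(x+\sigma_{il}(y)).
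\]
It is self-adjoint, being the Hessian of $\Lambda$, and $|(K_{f'}v)_i|\le\sum_{j\ne i}\cM_{ij}|v_j|$. Write $K=K_f$. If $u=f'-f$, then the $i$-th component of $D(f')-D(f)-Ku$ is pointwise $O(\sum_{j\ne i}\cM_{ij}(u_j^2))$. Hence \eqref{mixing} gives
\begin{equation}\label{quadratic}
\|D(f')-D(f)-Ku\|\lesssim\|u\|^2+\eta .
\end{equation}

The next lemma uses the local-to-global correlation argument of Barak, Raghavendra and Steurer \cite{BRS}.

\begin{lemma}\label{lemma: spectrum}
For large $N$, the operator $K$ has $O(1)$ eigenvalues of modulus at least $1/(8\beta)$, counted with multiplicity.
\end{lemma}

\begin{proof}
Let $v^1,\dots,v^m$ be orthonormal eigenvectors with such eigenvalues, and let $J$ be the diagonal matrix of the signs of these eigenvalues. Put $\mathbf v_i(x)=(v_i^1(x),\dots,v_i^m(x))$. Then $\E[|\mathbf v_i|^2]\le m$, and $\E[(\mathbf a\cdot\mathbf v_i)^2]\le|\mathbf a|^2$ for every $\mathbf a\in\R^m$. Let $T_i=\mathbf v_i\otimes\mathbf v_i/|\mathbf v_i|$, with $T_i=0$ where $\mathbf v_i=0$. In the Hilbert--Schmidt norm we have $|T_i|=|\mathbf v_i|$ and
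\[
|\E[T_i]|^2=\E_{x,x'}\frac{(\mathbf v_i(x)\cdot\mathbf v_i(x'))^2}{|\mathbf v_i(x)||\mathbf v_i(x')|}\le\E_{x,x'}\frac{(\mathbf v_i(x)\cdot\mathbf v_i(x'))^2}{|\mathbf v_i(x)|^2}\le1 .
\]
For $i\ne j$, the Cauchy--Schwarz inequality and \eqref{mixing} give
\[
\big(\E_{x,y}|J\mathbf v_i(x)\cdot\mathbf v_j(x+\sigma_{ij}(y))|\big)^2\le m\,\E_x\big\langle JT_i(x)J,\ \cM_{ij}T_j(x)\big\rangle\le m(1+\eta m).
\]
It follows that
\[
\frac m{8\beta}\le\sum_\alpha J_{\alpha\alpha}\langle v^\alpha,Kv^\alpha\rangle\le(k+1)^2\sqrt{m(1+\eta m)} .
\]
Since $\eta=o(1)$, we conclude that $m=O(1)$.
\end{proof}

By the lemma and the pigeonhole principle, there are $\gamma=\gamma(k,\beta)\in(0,\frac12]$ and $\kappa\in[\frac1{8\beta},\frac1{4\beta}]$ such that no eigenvalue of $K$ has modulus in $((1-\gamma)\kappa,\kappa)$. From now on $v^1,\dots,v^m$ is an orthonormal eigenbasis for the eigenvalues $\mu_1,\dots,\mu_m$ of modulus at least $\kappa$, and $\Pi$ is the orthogonal projection onto its span. Thus $m=O(1)$ and
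\begin{equation}\label{gap}
\|K(1-\Pi)\|\le(1-\gamma)\kappa .
\end{equation}
Let $[t]$ denote the point of the interval $[-8\beta k,8\beta k]$ nearest to $t$. We have $|v_i^\alpha|\le8\beta\sum_{j\ne i}\cM_{ij}|v_j^\alpha|$, so \eqref{mixing} gives
\begin{equation}\label{truncate}
\big\|v^\alpha-[v^\alpha]\big\|=o(1).
\end{equation}

We will approximate $f$ and these eigenvectors together. Let
\[
\cB=[-1,1]\times[-8\beta k,8\beta k]^m .
\]
A \emph{state} is a tuple $U=(U_0,\dots,U_k)$ of maps $U_i:\F\to\cB$. Its coordinates give elements $U^0,\dots,U^m$ of $\cH$. Let $Z$ be the state with $Z^0=f$ and $Z^\alpha=[v^\alpha]$ for $\alpha\ge1$, and put
\[
\dist(U)=\max_i\|U_i-Z_i\|_2 .
\]
For vectors $z_j\in\R^{m+1}$, $j\ne i$, define $Q_i((z_j)_{j\ne i})\in\R^{m+1}$ by
\[
Q_i^0=\prod_{j\ne i}z_j^0,\qquad Q_i^\alpha=\sum_{j\ne i}z_j^\alpha\prod_{l\ne i,j}z_l^0\quad(1\le\alpha\le m).
\]
This map is linear in each $z_j$. Set
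\[
\cD_i(U;y)(x)=w(y)\,Q_i\big((U_j(x+\sigma_{ij}(y)))_{j\ne i}\big),\qquad\cD_i(U)=\E_y\cD_i(U;y).
\]
The coordinates of $\cD_i(U)$ are $D_i(U^0)$ and the $(K_{U^0}U^\alpha)_i$. Finally, define $\Theta_i:\R^{m+1}\to\cB$ by
\[
\Theta_i(t)=\big(\tanh(\beta t^0+c_i),\,[t^1/\mu_1],\dots,[t^m/\mu_m]\big).
\]
It has Lipschitz constant $O(1)$. By \eqref{fixed} and \eqref{truncate},
\begin{equation}\label{fixedZ}
\|Z_i-\Theta_i(\cD_i(Z))\|_2=o(1).
\end{equation}

Next we say how descriptions are measured.

\begin{definition}
A \textbf{window} is a set $X\subset\F$ containing $0$. A \textbf{code} with window $X$ for a function $G$ on $\F$ is a map $\code$ from $\F$ to finite binary strings, possibly empty, such that
\[
G(x)=\Phi\big((\code(x+t))_{t\in X}\big)\qquad(x\in\F)
\]
for some map $\Phi$, the decoder. We write $\cost(G;X)$ for the least possible average length $\E_x|\code(x)|$ of such a code. For a state, $\cost(U;X)=\max_i\cost(U_i;X)$.
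\end{definition}

Enlarging the window does not increase the cost. Translating $G$ does not change the cost, since we can translate the code. Moreover, let $Y$ be a window, and suppose that $G(x)$ is determined by the values $G_l(x+t)$, $1\le l\le n$, $t\in Y$, through a rule independent of $x$. Then
\begin{equation}\label{combine}
\cost(G;X+Y)\le4n\sum_{l=1}^n\cost(G_l;X).
\end{equation}
Indeed, $n$ strings of total length $b\ge1$ can be written as one string of length $2b+2n\le4nb$, by using two bits for each symbol and each separator. We write $n$ empty strings as the empty string. It is important that the factor in \eqref{combine} does not depend on $Y$.

\begin{lemma}[Correction]\label{lemma: correct}
There is $\ve_0=\ve_0(k,\beta)>0$ such that for every fixed $\ve>0$ there is a fixed $C_\ve\ge1$ with the following property, for large $N$. If $X$ is a window and $U$ is a state with $\dist(U)\le\ve_0$, then there is a state $U'$ with
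\[
\dist(U')\le\ve,\qquad\cost(U';X)\le C_\ve\cost(U;X).
\]
\end{lemma}

\begin{proof}
Put $u^0=U^0-f$, and $u^\alpha=U^\alpha-v^\alpha$ for $\alpha\ge1$. Let $E_0=\|u^0\|$ and $E_1=\max_{\alpha\ge1}\|u^\alpha\|$, with $E_1=0$ if $m=0$. Define a new state $\tilde U$ by
\begin{align*}
\tilde U_i^0&=\tanh\Big(\beta\Big(D_i(U^0)-\sum_{\alpha'=1}^m\mu_{\alpha'}\langle u^0,v^{\alpha'}\rangle U_i^{\alpha'}\Big)+c_i\Big),\\
\tilde U^\alpha&=\Big[\mu_\alpha^{-1}\Big(K_{U^0}U^\alpha-\sum_{\alpha'=1}^m\mu_{\alpha'}\langle u^\alpha,v^{\alpha'}\rangle U^{\alpha'}\Big)\Big]\qquad(\alpha\ge1).
\end{align*}
In $\cH$, the first sum equals $K\Pi u^0+O(E_0E_1)$ and the second equals $K\Pi u^\alpha+O(E_1^2)$. Since $U^\alpha$ is bounded,
\[
K_{U^0}U^\alpha=KU^\alpha+O(E_0)=\mu_\alpha v^\alpha+Ku^\alpha+O(E_0).
\]
Let $\tilde E_0,\tilde E_1$ be the errors of $\tilde U$. From \eqref{quadratic}, \eqref{gap}, \eqref{truncate} and $\beta\kappa\le\frac14$ we obtain
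\begin{align*}
\tilde E_0&\le\tfrac14E_0+C_0(E_0^2+E_0E_1)+o(1),\\
\tilde E_1&\le(1-\gamma)E_1+C_0(E_0+E_1^2)+o(1),
\end{align*}
where $C_0=C_0(k,\beta)\ge1$. Put $E=4C_0E_0+E_1$, and define $\tilde E$ likewise. Then $\tilde E\le(1-\gamma)E+O(E^2)+o(1)$. So there is $E_*=E_*(k,\beta)>0$ such that
\[
\tilde E\le(1-\gamma/2)E+o(1)\qquad\text{whenever }E\le E_* .
\]

Now replace the averages over $y\in\F^*$ in the definition of $\tilde U$ by averages over $n$ points $y_1,\dots,y_n$. For independent uniform points this changes $\tilde U$ by $O(n^{-1/2})$ in root mean square. Hence for some choice of the points,
\begin{equation}\label{contract}
\tilde E\le(1-\gamma/2)E+O(n^{-1/2})+o(1).
\end{equation}
The inner products $\langle u^\alpha,v^{\alpha'}\rangle$ do not depend on $x$, so they can be built into the decoder. Thus $\tilde U_i(x)$ is now determined by the values at $x$ of $kn+1$ translates of the functions $U_j$. By \eqref{combine} with $Y=\{0\}$,
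\[
\cost(\tilde U;X)\le4(kn+1)^2\cost(U;X).
\]
The quantities $E$ and $\dist(U)$ are comparable up to $o(1)$, so we can choose $\ve_0$ to ensure $E\le E_*$ at the start. Take $n$ large in terms of $\ve$, and iterate \eqref{contract} a fixed number of times.
\end{proof}

For a window $X$ we write $tX$ for the $t$-fold sumset $X+\dots+X$. Since $|tX|\le(t+1)^{|X|}$, for every $\zeta>0$ we have
\begin{equation}\label{folner}
|(t+1)X|\le(1+\zeta)|tX|\quad\text{for some }1\le t\le T,
\end{equation}
where $T$ depends only on $\zeta$ and on an upper bound for $|X|$.

\begin{lemma}[Thinning]\label{lemma: thin}
Fix $\ve,\theta\in(0,1)$ and integers $n\ge\theta^{-k}\ve^{-2}$ and $M_0\ge1$. There is a fixed $T$ with the following property, for large $N$. Let $0\le i\le k$, let $U$ be a state, and let $X$ be a window with $|X|\le M_0$. Let $y_1,\dots,y_n\in\F^*$ satisfy
\begin{enumerate}
\item[(a)] $\big\|\frac1n\sum_{\nu=1}^n\cD_i(Z;y_\nu)-\cD_i(Z)\big\|_2\le\ve$;
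\item[(b)] $\sigma_{ij}(y_\nu)-\sigma_{ij}(y_{\nu'})\notin TX-TX$ whenever $j<i$ and $\nu\ne\nu'$.
\end{enumerate}
Put $Y=\{0\}\cup\{\sigma_{ij}(y_\nu):j\ne i,\ 1\le\nu\le n\}$. Then there is $G:\F\to\cB$ with
\[
\|G-Z_i\|_2\lesssim\dist(U)+\ve,\qquad
\cost(G;X+Y)\lesssim\theta\sum_{j<i}\cost(U_j;X)+\sum_{j>i}\cost(U_j;X).
\]
\end{lemma}

\begin{proof}
Let $\zeta=\theta^{2k}\ve^2/M_0$, take $t$ and $T$ from \eqref{folner}, and put $X'=tX\subset TX$. For $u\in X$, both $X'$ and $X'+u$ lie in $(t+1)X$. Their symmetric difference therefore has at most $2\zeta|X'|$ elements. Order $\F$ uniformly at random, and let $\pi(x)$ be the first element of $x+X'$. For each $x$,
\begin{equation}\label{marker}
\PP(\pi\text{ is not constant on }x+X)\le2\zeta M_0 .
\end{equation}
Independently of the order, take independent random variables $b_j(z)\in\{0,1\}$ of mean $\theta$, for $j<i$ and $z\in\F$. Put $S_j=\{x:b_j(\pi(x))=1\}$.

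For $j<i$ let $\code_j$ be an optimal code for $U_j$ with window $X$. We may take its decoder $\Phi_j$ to have values in $\cB$. Let $\mathbf a_j$ be the value of $\Phi_j$ when all strings are empty. Let $\code_j'$ agree with $\code_j$ on $S_j$ and be empty elsewhere. Define
\begin{align*}
U_j'(x)&=\mathbf a_j+\theta^{-1}\big(\Phi_j((\code_j'(x+u))_{u\in X})-\mathbf a_j\big),\\
U_j''(x)&=\mathbf a_j+\theta^{-1}1_{S_j}(x)\big(U_j(x)-\mathbf a_j\big).
\end{align*}
For $j>i$ let $U_j'=U_j''=U_j$. For $j<i$, the expected value of $\cost(U_j';X)$ is at most $\theta\cost(U_j;X)$. Also $U_j'(x)=U_j''(x)$ whenever $\pi$ is constant on $x+X$.

Write $\Sigma(U)=\frac1n\sum_\nu\cD_i(U;y_\nu)$. This makes sense for $U'$ and $U''$ too, although their values need not lie in $\cB$. Fix $x$ and condition on the order. By (b), for each $j<i$ the sets $x+\sigma_{ij}(y_\nu)+X'$ are pairwise disjoint. Hence the variables
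\[
1_{S_j}(x+\sigma_{ij}(y_\nu))\qquad(j<i,\ 1\le\nu\le n)
\]
are independent, with mean $\theta$. It follows that the $n$ vectors $\cD_i(U'';y_\nu)(x)$ are independent. By the multilinearity of $Q_i$ they have means $\cD_i(U;y_\nu)(x)$ and second moments $O(\theta^{-k})$. So the expected value of $\|\Sigma(U'')-\Sigma(U)\|_2^2$ is $O(\theta^{-k}/n)=O(\ve^2)$. By \eqref{marker}, the expected value of $\|\Sigma(U')-\Sigma(U'')\|_2^2$ is $O(\theta^{-2k}\zeta M_0)=O(\ve^2)$.

Markov's inequality now gives an outcome with
\[
\|\Sigma(U')-\Sigma(U)\|_2\lesssim\ve,\qquad\sum_{j<i}\cost(U_j';X)\le3\theta\sum_{j<i}\cost(U_j;X).
\]
Let $G=\Theta_i(\Sigma(U'))$. The bound on its cost is \eqref{combine}, applied to the $k$ functions $U_j'$. Since $Q_i$ is Lipschitz on $\cB^k$, we have $\|\Sigma(U)-\Sigma(Z)\|_2\lesssim\dist(U)$. Together with (a) and \eqref{fixedZ}, this gives the bound on $G-Z_i$.
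\end{proof}

Each thinning enlarges the window, and we must choose the sample points so as to control its shape. This is where we use that the $\psi_a$ are multiplicative. We take a high tensor power of a single additive relation, in the spirit of the examples for the sum-difference problem (see \cite{KaT}).

Recall $a(i)$ from \eqref{pattern}, and put $a(0)=a(1)$. Let $\ell$ be a fixed positive integer. For each $0\le i\le k$, independently, make the following random choices. Let
\[
I_i=\big(\{1,\dots,r\}\setminus\{a(i)\}\big)\times\{1,\dots,\ell\}.
\]
Choose $t_i\in\F^*$ uniformly. For each $\iota=(b,l)\in I_i$, independently choose a uniformly random solution $(\lambda_{\iota,1},\lambda_{\iota,2},\lambda_{\iota,3})\in(\F^*)^3$ of
\begin{equation}\label{relation}
\psi_b(\lambda_1)+\psi_b(\lambda_2)+\psi_b(\lambda_3)=0.
\end{equation}
The proof below shows that solutions exist for large $N$. The \emph{$i$-th family} consists of the $M:=3^{(r-1)\ell}$ points
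\[
y_{i,\nu}=t_i\prod_{\iota\in I_i}\lambda_{\iota,\nu(\iota)},\qquad\nu\in\{1,2,3\}^{I_i}.
\]

\begin{lemma}\label{lemma: samples}
The $i$-th family has the following properties.
\begin{enumerate}
\item[(i)] For each $b\ne a(i)$ there are $(2/3)^\ell M$ elements of $\F$ such that every $\psi_b(y_{i,\nu})$ is a combination of them with coefficients in $\{0,1,-1\}$.
\item[(ii)] Let $H$ be a map from $\F^*$ to a Hilbert space with $\E_yH(y)=0$. For $\nu\ne\nu'$, the expected value of $\langle H(y_{i,\nu}),H(y_{i,\nu'})\rangle$ is $o(1)\,\E_y\|H(y)\|^2$.
\item[(iii)] Let $R_\nu\in V$ be given for each $\nu$, and suppose that $\psi_{a(i)}$ occurs in at least one $R_\nu$. Then $\PP\big(\sum_\nu R_\nu(y_{i,\nu})=z\big)=o(1)$, uniformly in the $R_\nu$ and in $z\in\F$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), write $\psi_b(y_{i,\nu})$ as a product. For each $\iota=(b,l)$ with $\nu(\iota)=3$, replace $\psi_b(\lambda_{\iota,3})$ by $-\psi_b(\lambda_{\iota,1})-\psi_b(\lambda_{\iota,2})$, and expand. Only the elements $\psi_b(y_{i,\nu'})$ with $\nu'(b,l)\ne3$ for all $l$ remain.

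For the other two parts we study a single triple. Let $a=a(i)$ and $b\ne a$. For a $1$-bounded function $u$ on $\F^*$ put $S(\xi;u)=\E_yu(y)e(\xi\psi_b(y))$. As $\psi_b$ is at most $d$-to-one, Parseval's identity gives $\sum_\xi|S(\xi;u)|^2\le2d$. By orthogonality,
\begin{equation}\label{triple}
q\,\E_{\lambda\in(\F^*)^3}\,1_{\sum_s\psi_b(\lambda_s)=0}\ u_1(\lambda_1)u_2(\lambda_2)u_3(\lambda_3)=\sum_\xi S(\xi;u_1)S(\xi;u_2)S(\xi;u_3).
\end{equation}
When all $u_s=1$, the right side is $1+O(d\eta)=1+o(1)$. So in general the right side is, up to a factor $1+o(1)$, the mean of $\prod_su_s(\lambda_s)$ over the solutions of \eqref{relation}.

Let $\chi$ be a nontrivial character of $\F^*$, and take $u_1,u_2,u_3$ to be $\chi,\bar\chi,1$ in some order. The term $\xi=0$ of \eqref{triple} vanishes, and the others contribute at most $2d\eta$. Hence $\chi(\lambda_s/\lambda_{s'})$ has mean $O(d\eta)$ for $s\ne s'$. The ratio $y_{i,\nu'}/y_{i,\nu}$ is a nonempty product of independent ratios of this kind, and it is independent of the uniform variable $y_{i,\nu}$. Expanding $H$ in characters of $\F^*$ gives (ii).

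Next let $(\alpha_1,\alpha_2,\alpha_3)\in\F^3$ be nonzero, and take $u_s(y)=e(\xi'\alpha_s\psi_a(y))$ with $\xi'\ne0$. One of the three factors in \eqref{triple} has modulus at most $\eta$ for all $\xi$, so the sum is $O(d\eta)$. Averaging over $\xi'\in\F$, we find that a random solution of \eqref{relation} satisfies
\begin{equation}\label{nonzero}
\PP\Big(\sum_s\alpha_s\psi_a(\lambda_s)=0\Big)\le\frac1q+O(d\eta)=o(1).
\end{equation}
For given triples, $\sum_\nu R_\nu(y_{i,\nu})$ equals $P(t_i)$ for some $P\in V$. The coefficient of $\psi_a$ in $P$ is a nonzero multilinear form in the independent vectors $(\psi_a(\lambda_{\iota,s}))_{1\le s\le3}$, $\iota\in I_i$. By \eqref{nonzero} and induction on the number of vectors, this coefficient vanishes with probability $o(1)$. When it does not vanish we apply \eqref{fibre} to $t_i$. This proves (iii).
\end{proof}

The last lemma says that a uniform function has no correlations along most dilates of a bounded set. For $g:\F\to[-1,1]$ and $B\subset\F$ put
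\[
\operatorname{Cor}_g(B)=\sum_{\emptyset\ne S\subset B}\Big|\E_x\prod_{b\in S}g(x+b)\Big| .
\]

\begin{lemma}\label{lemma: dilates}
Let $g:\F\to[-1,1]$ be uniform, and let $H_0\le\F^*$ be a subgroup of index $q^{o(1)}$. Then $\E_{\tau\in H_0}\operatorname{Cor}_g(\tau\cdot B)=o(1)$, uniformly over sets $B\subset\F$ whose size has a fixed bound. Here $\tau\cdot B=\{\tau b:b\in B\}$.
\end{lemma}

\begin{proof}
Let $L_0,\dots,L_s$ be pairwise independent linear forms on $\F^2$, with $s\ge1$, and let $g_0,\dots,g_s$ be $1$-bounded. The generalized von Neumann inequality states that
\begin{equation}\label{gvn}
\Big|\E_{z\in\F^2}\prod_{j=0}^sg_j(L_j(z))\Big|\le\|g_0\|_{U^s}.
\end{equation}
To see this, pick $z_j\in\ker L_j$ with $L_0(z_j)=1$ for $1\le j\le s$, replace $z$ by $z+\sum_jh_jz_j$, and use \eqref{box}.

Let $b_1,\dots,b_s\in\F$ be distinct. With the convention $\chi(0)=0$,
\[
\E_{\tau\in H_0}\Big|\E_x\prod_{j=1}^sg(x+\tau b_j)\Big|^2=\frac q{q-1}\sum_\chi\E_h\,\E_{x,\tau\in\F}\ \chi(\tau)\prod_{j=1}^s\Delta_hg(x+\tau b_j),
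\]
where $\chi$ runs over the $q^{o(1)}$ characters of $\F^*$ that are trivial on $H_0$. The forms $\tau$ and $x+\tau b_j$ are pairwise independent. By \eqref{gvn}, the trivial character contributes $\lesssim\E_h\|\Delta_hg\|_{U^s}\le\|g\|_{U^{s+1}}^2=o(1)$, and every other character contributes $\lesssim\|\chi\|_{U^s}$.

For all but a proportion $O(1/q)$ of $h\in\F^s$, the $2^s$ subset sums of $h$ are distinct. For such $h$ and nontrivial $\chi$, Weil's bound \cite[Theorem 5.41]{LN} gives $|\E_x\Delta_h\chi(x)|\le2^sq^{-1/2}$. Thus $\|\chi\|_{U^s}^{2^s}\lesssim q^{-1/2}$, and the nontrivial characters contribute $o(1)$ in total. The lemma follows on summing over the subsets of $B$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: structure}]
We show that $\E[f_0g]\le6\ve$ for every small fixed $\ve>0$ and all large $N$. This suffices, because $-g$ is also uniform.

\medskip
\emph{Step 1. One round of compression.} Let $U$ be a state with $\dist(U)\le\ve$, and let $X$ be a window. Suppose that suitable sample points are available. Apply Lemma \ref{lemma: thin} for $i=k,k-1,\dots,0$ in this order, each time replacing $U_i$ by $G$ and the window by its sum with $Y$. When we treat the index $i$, the components $U_j$ with $j>i$ have already been replaced. By downward induction on $i$, every new component has cost $O(\theta)$ times the original $\cost(U;X)$. So we reach a state $U^*$ and a window $X^*$ with
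\[
\dist(U^*)\le C_1\ve,\qquad\cost(U^*;X^*)\le C_1\theta\cost(U;X),
\]
where $C_1\ge1$ depends only on $k$ and $\beta$.

Assume that $\ve\le\ve_0/C_1$, and fix $\theta=1/(2C_1C_\ve)$. Lemma \ref{lemma: correct} then gives a state $U'$ with
\begin{equation}\label{round}
\dist(U')\le\ve,\qquad\cost(U';X^*)\le\tfrac12\cost(U;X).
\end{equation}
We call the passage from $(U,X)$ to $(U',X^*)$ a \emph{round}.

\medskip
\emph{Step 2. Many rounds.} Let $n\ge\theta^{-k}\ve^{-2}$ be fixed. In the index set of each family, mark off $\lfloor M/n\rfloor$ disjoint batches of size $n$. Call a batch of the $i$-th family \emph{good} if its points satisfy condition (a) of Lemma \ref{lemma: thin}. Apply Lemma \ref{lemma: samples}(ii) to $H(y)=\cD_i(Z;y)-\cD_i(Z)$. By Chebyshev's inequality, a given batch fails to be good with probability $O(1/(n\ve^2))+o(1)$, with an implied constant independent of $\ell$. Fix $n$, independently of $\ell$, so that this is at most $1/(100(k+1))$ for large $N$. Then with probability at least $0.98$ every family has at least
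\[
s:=\lfloor M/(2n)\rfloor
\]
good batches.

Start with the window $\{0\}$ and with a state obtained by rounding $Z$ to an $\ve$-net of $\cB$. Its cost is at most some fixed $C_2\ge1$ independent of $\ell$. We perform $s$ rounds, using in each round one new good batch from each family. Every window that arises is contained in
\[
X_*=\Big\{\sum_{i\ne j}\sum_\nu c_{ij\nu}\,\sigma_{ij}(y_{i,\nu}):\ c_{ij\nu}\in\{0,1\}\Big\},
\]
so Lemma \ref{lemma: thin} can be used with $M_0=2^{k(k+1)M}$ throughout.

We must check condition (b). At any stage the window involves only batches that were used earlier. So a failure of (b) expresses $\sigma_{ij}(y_{i,\nu})$, for some $j<i$, as an integer combination of terms $\sigma_{i'j'}(y_{i',\nu'})$ with $(i',\nu')\ne(i,\nu)$, with coefficients at most $T$ in absolute value. By \eqref{pattern}, $\psi_{a(i)}$ occurs in $\sigma_{ij}$. After we condition on the other families, Lemma \ref{lemma: samples}(iii) shows that each such identity has probability $o(1)$. The number of possible identities is fixed, so with probability $1-o(1)$ none of them holds.

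Thus, with probability at least $0.98-o(1)$, all $s$ rounds can be performed. Let $G:\F\to[-1,1]$ be the component $U_0^0$ of the final state. By \eqref{round},
\begin{equation}\label{compressed}
\|G-f_0\|_2\le\ve,\qquad\cost(G;X_*)\le\rho:=C_22^{-s}.
\end{equation}

\medskip
\emph{Step 3. The shape of the window.} Write $\sigma_{ij}(y_{i,\nu})=z_{ij\nu}+z'_{ij\nu}$, where $z_{ij\nu}$ is the term coming from the monomial $\psi_{a(i)}$. Let $L$ be the set of subset sums of the family $(z_{ij\nu})$, and let $W$ be the set of subset sums of $(z'_{ij\nu})$. Then $X_*\subset L+W$. By Lemma \ref{lemma: samples}(i), there are at most $(k+1)^2r(2/3)^\ell M$ elements of $\F$ of which every element of $W$ is an integer combination with coefficients in $[-M,M]$. Therefore
\[
\log|W|\le(k+1)^2r\,(2/3)^\ell M\log(2M+1).
\]
Since $\log M=(r-1)\ell\log3$, the right side divided by $M$ tends to $0$ as $\ell\to\infty$. On the other hand $s/M\to1/(2n)$. So we can fix $\ell$ so large that $|W|\le2^{s/2}$ and
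\begin{equation}\label{choice}
\rho\le\tfrac14,\qquad\rho|W|\Big(\frac2\ve\log\frac1\rho+8\Big)\le\ve^2 .
\end{equation}

By \eqref{folner} there are a fixed $T'$ and some $t\le T'$ such that $B:=tL$ satisfies $|B+L|\le2|B|$. Hence
\begin{equation}\label{volume}
|B+X_*|\le2|W||B| .
\end{equation}
Let $H_0=\bigcap_a\psi_a(\F^*)$. Its index is at most $d^r$, which is $q^{o(1)}$ by \eqref{regime}. Given $\tau\in H_0$, multiply each $t_i$ by an element of $\psi_{a(i)}^{-1}(\tau)$. This preserves the distribution of the families and multiplies every $z_{ij\nu}$ by $\tau$. So the distribution of the random set $T'L$ is invariant under dilation by $H_0$. By Lemma \ref{lemma: dilates}, $\operatorname{Cor}_g(T'L)$ has expected value $o(1)$. As $B\subset T'L$, for large $N$ we can choose the families so that both \eqref{compressed} and
\begin{equation}\label{nocor}
\operatorname{Cor}_g(B)\le\ve^2
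\end{equation}
hold.

\medskip
\emph{Step 4. Counting.} Let $\code$ be a code for $G$ as in \eqref{compressed}. The vector $(G(x+b))_{b\in B}$ is determined by the strings $\code(x+u)$, $u\in B+X_*$. By \eqref{volume} and Markov's inequality, for all but a proportion $\ve$ of the $x\in\F$ these strings have total length at most $2\rho|W||B|/\ve$. The sum of $\rho^{|\mathsf s|}$ over all binary strings $\mathsf s$ is $(1-2\rho)^{-1}\le\exp(4\rho)$. So the number of arrays of strings of at most this total length is at most
\[
\rho^{-2\rho|W||B|/\ve}\exp(8\rho|W||B|)\le\exp(\ve^2|B|),
\]
by \eqref{choice}. Hence there is a nonempty set $\mathcal P\subset[-1,1]^B$ with $|\mathcal P|\le\exp(\ve^2|B|)$ which contains $(G(x+b))_{b\in B}$ for all but a proportion $\ve$ of the $x$. It follows that
\begin{equation}\label{max}
\E[Gg]=\E_x\frac1{|B|}\sum_{b\in B}G(x+b)g(x+b)\le2\ve+\E_x\max_{\mathbf z\in\mathcal P}\frac1{|B|}\sum_{b\in B}\mathbf z_b\,g(x+b).
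\end{equation}
For $|u|\le1$ and real $t$, convexity gives $\exp(tu)\le\cosh t\,(1+u\tanh t)$. Applying this to each factor, expanding the product and using \eqref{nocor}, we get for every $\mathbf z\in\mathcal P$
\[
\E_x\exp\Big(\ve\sum_{b\in B}\mathbf z_b\,g(x+b)\Big)\le(\cosh\ve)^{|B|}\big(1+\operatorname{Cor}_g(B)\big)\le\exp(2\ve^2|B|).
\]
By Jensen's inequality, the last term of \eqref{max} is at most
\[
\frac1{\ve|B|}\log\big(|\mathcal P|\exp(2\ve^2|B|)\big)\le3\ve .
\]
Thus $\E[Gg]\le5\ve$, and \eqref{compressed} gives $\E[f_0g]\le6\ve$. This completes the proof of Proposition \ref{prop: structure}, and with it the proof of Theorem \ref{main thm}.
\end{proof}

\section{Proof of Theorem \ref{special thm}}\label{section: prime}

It remains to deduce \eqref{hyp} from \eqref{gcd}. We use the following estimate, which comes from sum-product theory.

\begin{thm}[Bourgain \cite{B}]
For every $r\ge1$ and $\ve>0$ there is $\theta>0$ such that the following holds for all large primes $p$. Let $1\le n_1,\dots,n_r<p-1$ satisfy $\gcd(n_a,p-1)<p^{1-\ve}$ for all $a$, and $\gcd(n_a-n_b,p-1)<p^{1-\ve}$ for all $a\ne b$. Then for all integers $\xi_1,\dots,\xi_r$ prime to $p$,
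\[
\Big|\sum_{y=1}^{p-1}\exp\Big(\frac{2\pi i}p\big(\xi_1y^{n_1}+\dots+\xi_ry^{n_r}\big)\Big)\Big|<p^{1-\theta}.
\]
\end{thm}

Assume \eqref{gcd} with $c\le\frac14$. Reducing the exponents modulo $p-1$ changes neither the $\psi_a$ nor the greatest common divisors, and for large $p$ the reduced exponents are nonzero. Apply Bourgain's theorem, with $\ve/2$ in place of $\ve$, to every nonempty subset of the exponents. This gives $\eta\le2p^{-\theta}$ for some $\theta=\theta(r,\ve)>0$. Let $C=C(r,\delta)\ge1$ be the constant of Theorem \ref{main thm}, and take $c=\min\{\frac14,\frac\theta{2C}\}$. For large $p$,
\[
(2d)^{-C}\ge2^{-C}p^{-\theta/2}\ge2p^{-\theta}\ge\eta .
\]
So \eqref{hyp} holds, and Theorem \ref{special thm} follows from Theorem \ref{main thm}.

For Corollary \ref{special coro}, write $g_i=g_1^{n_i}$. Then $\gcd(n_i,p-1)=1$. The order of $g_i/g_j$ is $(p-1)/\gcd(n_i-n_j,p-1)$, so \eqref{gcd} holds for every $c>0$. As $n$ runs from $1$ to $p-1$, the element $y=g_1^n$ runs over $\F_p^*$, and $g_i^n=y^{n_i}$. Hence for each fixed $\delta>0$ and all large $p$, Corollary \ref{main coro} applies to $\Gamma=(y^{n_1},\dots,y^{n_k})$ and gives the stated count. \qed

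\end{document}
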